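\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lspan}{span}
\newcommand{\gitq}{/\hspace{-0.25pc}/}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Semistability of gradient points and associated forms]
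{Short proofs of the semistability of gradient points and associated forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedorchuk's theorem comparing the GIT stability of a
homogeneous form with that of the span of its partial derivatives. It rests on
one computation: if the partial derivatives are orthonormal, then their wedge
product is a zero of the moment map. Preservation of semistability and of
polystability follow together. We also reprove Fedorchuk's theorem on the
semistability of associated forms, by writing down a single determinant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note contains new proofs of the two theorems of \cite{fedorchuk}. The first
concerns the span $\nabla F$ of the first partial derivatives of a form $F$.

\begin{theorem}\label{T:gradient}
Let $F\in \CC[x_1,\dots,x_n]_{d+1}$, and let $\SL(n)$ act on forms and on
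$\Grass\bigl(n,\CC[x_1,\dots,x_n]_d\bigr)$ in the natural way.
\begin{enumerate}
\item $F$ is semistable if and only if $\nabla F$ has dimension $n$ and is a
semistable point of the Grassmannian.
\item If $F$ is polystable, in particular if $F$ is stable, then $\nabla F$ is
polystable.
\item If $F$ is stable, then $\nabla F$ is stable if and only if $F$ is not a
direct sum.
\end{enumerate}
\end{theorem}

With Part (2) restricted to stable forms, this is the main theorem of
\cite{fedorchuk}. The extension to polystable forms is due to Fedorchuk and Isaev
\cite[\S4]{FI-morphism}, and in our approach it takes no extra work.

The second theorem concerns associated forms, which are recalled in
Subsection~\ref{S:assoc}.

\begin{theorem}\label{T:assoc}
The associated form of any regular sequence
$g_1,\dots,g_n\in\CC[x_1,\dots,x_n]_d$ is $\SL(n)$-semistable. This applies in
particular to the partial derivatives of a smooth form of degree $d+1$.
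\end{theorem}

Both statements originate in questions of Alper and Isaev
\cite[Questions 3.1 and 3.3]{alper-isaev}. We prove them in
Sections~\ref{S:proof} and~\ref{S:proof-2}, independently of each other.

\subsubsection*{Notation}
As in \cite{fedorchuk}, the ground field is $\CC$. We fix $n,d\geq 1$ and a vector
space $V$ with basis $x_1,\dots,x_n$, and put $S=\Sym V$ and $G=\SL(V)$. We write
$\partial_i=\partial/\partial x_i$ and $F_i=\partial_iF$. A form $F\in S_{d+1}$ is a
\emph{direct sum} if $F\in \Sym^{d+1}U+\Sym^{d+1}W$ for some decomposition
$V=U\oplus W$ with $U,W\neq 0$.

\subsection{Stability of forms and of linear systems}
A non-zero vector $v$ in a finite-dimensional representation of $G$ is
\emph{semistable} if $0\notin\overline{Gv}$, \emph{polystable} if $Gv$ is closed,
and \emph{stable} if it is polystable with finite stabilizer. A point of a
projective space has one of these properties when a vector spanning it does.
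For a point of $\Grass(n,S_d)$ one uses its Pl\"ucker vector in $\wedge^nS_d$.

\subsection{Associated forms}\label{S:assoc}
Let $I$ be the ideal generated by a regular sequence $g_1,\dots,g_n\in S_d$, and
put $\nu=n(d-1)$. The Hilbert series of $S/I$ is $(1+t+\cdots+t^{d-1})^n$, so
$I_\nu$ is a hyperplane in $S_\nu$. The \textbf{associated form} of
$g_1,\dots,g_n$ is the functional $\varphi\in S_\nu^\vee$ with kernel $I_\nu$. It is
defined up to a scalar, and the $G$-equivariant isomorphism
$S_\nu^\vee\simeq\Sym^\nu V^\vee$ makes it a form in the dual variables.

\subsection{The gradient covariant}
Instead of the rational map $\nabla$ we use the polynomial map
\[
\omega\colon S_{d+1}\to\wedge^nS_d,\qquad \omega(F)=F_1\wedge\cdots\wedge F_n .
\]
The vector $\omega(F)$ is the image of $\partial_1\wedge\cdots\wedge\partial_n$ under
the $n^{th}$ exterior power of the map $V^\vee\to S_d$,
$\partial\mapsto\partial F$. Since $G$ acts trivially on $\wedge^nV^\vee$, the map
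$\omega$ is $G$-equivariant, and a change of basis only rescales it. Moreover,
$\omega(F)\neq 0$ exactly when $\dim\nabla F=n$, and then $\omega(F)$ is a Pl\"ucker
vector of $\nabla F$. Our first theorem thus takes the following form:

\begin{theorem}[Theorem \ref{T:gradient}]\label{T:restated}
Let $F\in S_{d+1}$.
\begin{enumerate}
\item $F$ is semistable if and only if $\omega(F)$ is semistable.
\item If $F$ is polystable, then so is $\omega(F)$.
\item If $F$ is stable, then $\omega(F)$ is stable if and only if $F$ is not a
direct sum.
\end{enumerate}
\end{theorem}

Binary forms were treated by Alper and Isaev \cite[Proposition 5.2]{alper-isaev}.
The general proof in \cite{fedorchuk} uses the Hilbert--Mumford criterion. It
orders monomials and Pl\"ucker coordinates by a one-parameter subgroup, separates
the initial monomials of the $F_i$ by an inductive triangular substitution, and
from them builds a second one-parameter subgroup with which to test $F$. For
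Part~(2), both \cite{fedorchuk} and \cite{FI-morphism} go on to split $F$ into
indecomposable summands and apply Luna's criterion for closed orbits. Part~(1) can
also be deduced from Jiang's theorem \cite{jiang} that a symmetric tensor in
$V^{\otimes(d+1)}$ is $G$-semistable if and only if it is $G^{d+1}$-semistable,
which is proved with Kempf's optimal one-parameter subgroups.

We use none of this. Our tool is the Kempf--Ness theorem, and all that has to be
checked is that $\omega$ preserves zeros of the moment map (Lemma~\ref{L:key}). The
description of the moment map of a form by the Gram matrix of its partial
derivatives goes back to Ness \cite{ness}. The analogous description for tensors,
by the Gram matrices of their flattenings, is also well known (see, e.g.,
\cite[\S5]{derksen}). Lemma~\ref{L:key} reflects the fact that for a symmetric
tensor these matrices all coincide.

\begin{remark}\label{R:sum}
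One implication in Part (3) is immediate, as noted in \cite{fedorchuk}. Let $F$ be
the sum of a form in $x_1,\dots,x_r$ and a form in $x_{r+1},\dots,x_n$, where
$0<r<n$. Multiply the first group of variables by $t^{n-r}$ and the second by
$t^{-r}$. This one-parameter subgroup of $G$ scales $F_i$ by $t^{d(n-r)}$ for
$i\leq r$ and by $t^{-dr}$ for $i>r$. Hence it fixes $\omega(F)$, and $\omega(F)$ is
not stable.
\end{remark}

\section{The induced morphism of GIT quotients}

Before turning to the proofs, we record a use of Part (2) in its general form. By
Part (1), the gradient map descends to a morphism
\[
\overline{\nabla}\colon \bP(S_{d+1})^{ss}\gitq G\longrightarrow
\Grass(n,S_d)^{ss}\gitq G .
\]
Its injectivity was shown on the stable locus in \cite{fedorchuk} and everywhere in
\cite[Theorem 2.1]{FI-morphism}, where $\overline{\nabla}$ is proved to be a closed
immersion.

\begin{prop}
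The morphism $\overline{\nabla}$ is injective.
\end{prop}

\begin{proof}
The points of either quotient correspond to polystable orbits. Let $F$ and $F'$ be
polystable forms with the same image. Their gradient points are polystable by
Theorem~\ref{T:restated}(2), so they lie in one orbit, and we may assume
$\nabla F=\nabla F'$. By \cite[Proposition 1.1]{donagi}, two forms with the same
Jacobian ideal differ by an invertible linear substitution. Hence $[F]$ and $[F']$
lie in one orbit.
\end{proof}

\section{Stability of the gradient point}\label{S:proof}

\subsection{Critical vectors}
Let $E$ be a finite-dimensional representation of $G=\SL(n)$ with an
$\SU(n)$-invariant Hermitian inner product.

\begin{definition}
A vector $v\in E$ is \textbf{critical} if $\langle Av,v\rangle=0$ for all
$A\in\fsl(n)$.
\end{definition}

\begin{theorem}[{Kempf--Ness \cite[Theorems 0.1 and 0.2]{kempf-ness}; see also
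\cite[Theorem 3.26]{wallach}}]\label{T:KN}
A $G$-orbit in $E$ is closed if and only if it contains a critical vector.
\end{theorem}

Every orbit closure contains exactly one closed orbit \cite[Corollary 1.2]{GIT}.
Therefore
\begin{equation}\label{E:ss}
\text{$v$ is semistable}\iff
\text{$\overline{Gv}$ contains a non-zero critical vector.}
\end{equation}

We give $S$ the usual inner product, in which distinct monomials are orthogonal and
$\|x_1^{k_1}\cdots x_n^{k_n}\|^2=k_1!\cdots k_n!$. Then $\partial_i$ is adjoint to
multiplication by $x_i$. A matrix $A=(a_{ij})$ acts on $S$ as the derivation
$\sum a_{ij}x_i\partial_j$. The adjoint of this operator is the action of the
conjugate transpose $A^*$, so the inner product is $\SU(n)$-invariant. The same
holds for the induced inner product on $\wedge^nS_d$, given by
\[
\langle u_1\wedge\cdots\wedge u_n,\ v_1\wedge\cdots\wedge v_n\rangle
=\det\bigl(\langle u_k,v_l\rangle\bigr).
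\]
In either space, $v$ is critical if and only if the $n\times n$ matrix with entries
$\langle (x_i\partial_j)v,v\rangle$ is scalar.

\subsection{Proof of Theorem \ref{T:restated}}
Everything follows from this computation:

\begin{lemma}\label{L:key}
If $F\in S_{d+1}$ is non-zero and critical, then so is $\omega(F)$.
\end{lemma}

\begin{proof}
We have $\langle x_i\partial_jF,F\rangle=\langle F_j,F_i\rangle$. So after rescaling
$F$, the hypothesis says that $F_1,\dots,F_n$ are orthonormal. In particular,
$\omega=\omega(F)$ is non-zero. Using orthonormality, the equality of mixed
partials, and Euler's formula, we get
\begin{align*}
\langle (x_i\partial_j)\omega,\omega\rangle
&=\sum_k\langle x_i\partial_jF_k,F_k\rangle
=\sum_k\langle \partial_jF_k,\partial_iF_k\rangle\\
&=\sum_k\langle \partial_kF_j,\partial_kF_i\rangle
=\Bigl\langle \sum_k x_k\partial_kF_j,\ F_i\Bigr\rangle
=d\,\delta_{ij}.\qedhere
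\end{align*}
\end{proof}

\begin{proof}[Proof of Parts (1) and (2)]
Being continuous and equivariant, $\omega$ maps $GF$ into $G\omega(F)$ and
$\overline{GF}$ into $\overline{G\omega(F)}$. It sends $0$ to $0$, so if $F$ is not
semistable, then neither is $\omega(F)$. It sends non-zero critical vectors to
non-zero critical vectors by Lemma~\ref{L:key}. Hence it preserves semistability by
\eqref{E:ss}, and polystability by Theorem~\ref{T:KN}.
\end{proof}

\begin{proof}[Proof of Part (3)]
In view of Remark~\ref{R:sum} and Part (2), we must show that $F$ is a direct sum
if $F$ is stable and $\omega=\omega(F)$ has infinite stabilizer. Moving $F$ within
its orbit, we may assume that $F$, and hence $\omega$, is critical.

Choose a non-zero $A\in\fsl(n)$ with $A\omega=0$. Since
\[
\|A^*\omega\|^2-\|A\omega\|^2=\langle[A,A^*]\omega,\omega\rangle=0,
\]
we also have $A^*\omega=0$. Replacing $A$ by $A+A^*$ or $\sqrt{-1}\,(A-A^*)$, we may
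take $A$ to be Hermitian. After a change of basis, $A=\sum a_ix_i\partial_i$, where
the $a_i$ are real, not all zero, and sum to zero.

The equation $A\omega=0$ says that $A$ preserves $\nabla F$ and has trace zero on
it. Thus $AF_i=\sum_jb_{ij}F_j$ for some $B=(b_{ij})\in\fsl(n)$. By the Leibniz rule
and Euler's formula,
\[
BF=\sum_ix_i\,AF_i=A\Bigl(\sum_ix_iF_i\Bigr)-\sum_ia_ix_iF_i=(d+1)AF-AF=d\,AF .
\]
The stabilizer of $F$ is finite, so $B=dA$. In other words, $AF_i=d\,a_iF_i$ for
every $i$.

Now let $m$ be a monomial of $F$. If $x_i$ divides $m$, then $m/x_i$ occurs in
$F_i$, and so $Am=(d+1)a_i\,m$. Hence $a_i$ is the same for all the variables $x_i$
dividing $m$. It follows that $F$ is the sum of a form in the variables with
$a_i>0$ and a form in the variables with $a_i\leq 0$. Both sets of variables are
non-empty, so $F$ is a direct sum.
\end{proof}

\section{Semistability of the associated form}\label{S:proof-2}

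Let $I=(g_1,\dots,g_n)$, $\nu$, and $\varphi$ be as in Subsection~\ref{S:assoc}. We
now prove:

\begin{theorem}[Theorem \ref{T:assoc}]\label{T:assoc-restated}
The functional $\varphi\in S_\nu^\vee$ is semistable.
\end{theorem}

The case $n=2$ is \cite[Proposition 4.1]{alper-isaev}. The general case was proved
in \cite{fedorchuk}, and again, more briefly, in \cite[\S4]{FI-stability}. Those
proofs restrict $I$ to the members of a flag of subspaces, extract a regular
sequence on each, and so control the exponents of a suitably extremal monomial
outside $I$. Here the monomial is read off from a determinant.

\begin{prop}\label{P:monomial}
For every basis $x_1,\dots,x_n$ of $V$, there are monomials
$m_j\in\CC[x_j,\dots,x_n]_{d-1}$, for $j=1,\dots,n$, such that
$m_1\cdots m_n\notin I$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:assoc-restated}]
If $\varphi$ is not semistable, the Hilbert--Mumford criterion
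\cite[Theorem 2.1]{GIT} gives a one-parameter subgroup $\lambda$ of $G$ with
$\lim_{t\to0}\lambda(t)\varphi=0$. Diagonalize $\lambda$ in a basis $x_1,\dots,x_n$
with weights $\lambda_1\leq\cdots\leq\lambda_n$. Then $\varphi$ vanishes on every
monomial of non-negative weight. But $\varphi$ does not vanish on the monomial
$m_1\cdots m_n$ of Proposition~\ref{P:monomial}, whose weight is at least
$(d-1)(\lambda_1+\cdots+\lambda_n)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:monomial}]
Group the terms of each $g_i$ according to the first variable that divides them.
This gives
\[
g_i=\sum_{j=1}^n h_{ij}\,x_j,\qquad h_{ij}\in\CC[x_j,\dots,x_n]_{d-1}.
\]
Each term of $\det(h_{ij})$ takes one factor from each column, so every monomial of
$\det(h_{ij})$ has the required shape. By Lemma~\ref{L:socle} below, at least one of
them lies outside $I$.
\end{proof}

The determinant just used is the classical Bezoutian of $g_1,\dots,g_n$ with one
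set of variables put equal to zero. Similar determinants attached to flags appear
in the theory of toric residues \cite{CCD}. The lemma is classical as well
\cite{wiebe}, \cite[\S2.3]{bruns-herzog}, and we include the standard argument.

\begin{lemma}\label{L:socle}
If $g_i=\sum_jh_{ij}x_j$ with $h_{ij}\in S$, then $\det(h_{ij})\notin I$.
\end{lemma}

\begin{proof}
Let $\fm=(x_1,\dots,x_n)$. The Koszul complexes of $g_1,\dots,g_n$ and of
$x_1,\dots,x_n$ resolve $S/I$ and $S/\fm$. The exterior powers of $(h_{ij})$ form a
map between them lifting $S/I\to S/\fm$. Applying $\Hom_S(-,S)$ identifies the
induced map $\Ext^n_S(S/\fm,S)\to\Ext^n_S(S/I,S)$ with
\[
S/\fm\to S/I,\qquad 1\mapsto\det(h_{ij}).
\]
Its kernel is a quotient of $\Ext^{n-1}_S(\fm/I,S)$. This module vanishes, because
$\fm/I$ has a finite filtration with quotients $S/\fm$ and
$\Ext^{n-1}_S(S/\fm,S)=0$. So the map is injective.
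\end{proof}

\end{document}
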